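\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Holomorphic Isometries Between Products of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all holomorphic isometries of the Poincar\'e disk into a product of
complex balls, for any number of factors, any dimensions and any positive weights.
This is the case left open by the rigidity theorem of Yuan and Zhang. The isometries
correspond to Galois coverings of the sphere carrying integer multiplicities, subject
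to linear conditions and one finite matrix test for each factor. We show that a given
target admits only finitely many topological types, and that the components of an
isometry can trace out elliptic curves.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\B^n$ be the open unit ball of $\C^n$, let $\D=\B^1$, and give every ball the
K\"ahler form $\omega=-i\partial\bar\partial\log(1-|\xi|^2)$. Fix positive real numbers
$\lambda_1,\dots,\lambda_p$, which we call {\it weights}. A holomorphic map
$F=(f_1,\dots,f_p)$ from a connected open subset of $\D$ into
$\B^{n_1}\times\dots\times\B^{n_p}$ is an {\it isometry} if
\begin{equation}\label{iso}
\sum_{j=1}^p\lambda_j\,f_j^*\omega=\omega .
\end{equation}
The problem we consider is to find all such maps.

Constant components play no part in (\ref{iso}) and can be discarded. After composing
with automorphisms we can assume that $F$ is defined near $0$ and $F(0)=0$. After
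replacing $\C^{n_j}$ by the span of the range of $f_j$, the coordinates of each $f_j$
are linearly independent. An isometry normalized in these three ways will be called
{\it full}. Put
\[
P_j(z,w)=1-\la f_j(z),f_j(w)\ra .
\]
This kernel determines $f_j$ up to a unitary. Equation (\ref{iso}) says that
$\sum\lambda_j\log P_j(z,z)-\log(1-|z|^2)$ is harmonic. Its Taylor series has no pure
powers of $z$ or $\bar z$, so (\ref{iso}) is equivalent to
\begin{equation}\label{fe}
\sum_{j=1}^p\lambda_j\log P_j(z,w)=\log(1-z\bar w)
\end{equation}
near $(0,0)$. This reformulation goes back to E.~Calabi \cite{Ca}. The kernels $1/P_j$
are complete Nevanlinna-Pick kernels \cite{AM}, so (\ref{fe}) is a factorization of the
Szeg\H{o} kernel into powers of such kernels.

Questions of this kind arose in the work of L.~Clozel and E.~Ullmo on modular
correspondences \cite{CU}. If the source $\D$ is replaced by $\B^d$ with $d\ge2$, the
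answer was found by Y.~Yuan and Y.~Zhang \cite{YZ}: every non-constant component extends
to a totally geodesic embedding, and the weights of these components sum to $1$. For
the disk this is false. N.~Mok \cite{M12} constructed isometries into polydisks from
the function $t^{1/p}$ on the upper half-plane, and in \cite{M11} he raised the problem
of the structure of the isometries of the disk. S.-C.~Ng \cite{Ng} studied polydisk
targets through the associated branched coverings of the sphere. S.~T.~Chan and
Y.~Yuan \cite{CY} treated the target $\D\times\B^n$, where they found continuous
families of inequivalent isometries; see also \cite{CXY}. To our knowledge no
description has been given for a general product of balls.

In Section~\ref{s1} we attach Hermitian kernels of finite rank to a Galois covering of
the sphere. In Section~\ref{s2} we prove that the solutions of (\ref{fe}) are built from
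exactly those among these kernels that have one positive eigenvalue. Combined with
\cite{YZ}, this describes the holomorphic isometries between any two products of balls.

In Section~\ref{s3} we show that, once $n_1,\dots,n_p$ are fixed, only finitely many
topological types of covering occur, whatever the weights. So for each target the
isometries are cut out of finitely many families of coverings by a matrix condition.
That condition involves the positions of the branch values, and we do not in general
enumerate the coverings that satisfy it. In Section~\ref{s4} we do so when there are
two branch values.

In Section~\ref{s5} we construct an isometry of $\D$ into $\B^2\times\B^2\times\D$ whose
first two components parametrize pieces of smooth cubic curves. It cannot be obtained
by composing isometries into polydisks and isometries into $\D\times\B^n$.

\section{Kernels attached to a covering}\label{s1}

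By a {\it covering} we shall mean a triple $(X,\pi,o)$ of the following kind. The space
$X$ is a compact connected Riemann surface, $\pi:X\to\widehat\C$ is a Galois branched
covering, $\pi(o)=0$, and the set
\[
S=\{g:\ g\text{ is an anticonformal automorphism of }X,\ \pi\circ g=1/\bar\pi\}
\]
is not empty. Let $G$ be the deck group of $\pi$. Then $W=G\cup S$ is a finite group in
which $G$ has index two. Write $X_0=X\setminus\pi^{-1}(\infty)$.

A non-zero function $m:S\to\{0,1,2,\dots\}$ will be called {\it balanced} if
$m(g^{-1})=m(g)$ for all $g$, and
\begin{equation}\label{bal}
\sum_{g\in S}m(g)\,g_*=0\quad\text{on }H_1(X,\R).
\end{equation}
This is a purely topological condition. For $y$ in $X$ define the divisor
\[
D_m(y)=\sum_{g\in S}m(g)\,[gy].
\]
Condition (\ref{bal}) holds if and only if $\sum m(g)g^*\theta=0$ for every holomorphic
$1$-form $\theta$, that is, if and only if the Abel-Jacobi image of $D_m(y)$ is constant.
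By Abel's theorem, (\ref{bal}) therefore says that the divisors $D_m(y)$ are all linearly
equivalent. It is enough to know this for $y$ in some non-empty open set.

Let $m$ be balanced. If $y\in X_0$, then $o$ is not in the support of $D_m(y)$. So there
is a unique meromorphic function $P_m(\cdot,y)$ on $X$ with
\begin{equation}\label{def}
\operatorname{div}P_m(\cdot,y)=D_m(y)-D_m(o),\qquad P_m(o,y)=1 .
\end{equation}
It lies in the space $L_m$ of meromorphic functions with poles bounded by $D_m(o)$. These
poles lie over $\infty$, so for $x,y\in X_0$ we have $P_m(x,y)=0$ exactly when $x=gy$
for some $g$ with $m(g)>0$. Note also that $P_m(\cdot,o)=1$.

\begin{lemma}\label{ker}
Let $m$ be balanced, and let $1,\phi_1,\dots,\phi_r$ be a basis of $L_m$ with
$\phi_a(o)=0$. There is a non-zero Hermitian matrix $(e_{ab})$ such that
\begin{equation}\label{form}
P_m(x,y)=1-\sum_{a,b=1}^r e_{ab}\,\phi_a(x)\overline{\phi_b(y)} .
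\end{equation}
If $d=\sum_g m(g)$ and $x_0,\dots,x_d$ are distinct points of $X_0$, then
\begin{equation}\label{test}
\bigl(P_m(x_a,x_b)\bigr)_{a,b=0}^d
\end{equation}
has the same numbers of positive and negative eigenvalues as $1\oplus(-e_{ab})$.
\end{lemma}

\begin{proof}
The map $y\mapsto D_m(y)$ is antiholomorphic from $X$ into the projective space of
$L_m$. So $P_m$ is a meromorphic function on $X\times\overline X$. Apart from fibres of
the two projections, its divisor is $\sum m(g)\Gamma_g$, where
$\Gamma_g=\{(gy,y):y\in X\}$. Since $m(g^{-1})=m(g)$, the same is true of
$\overline{P_m(y,x)}$. The quotient of these two functions is therefore a function of
$x$ times a function of $y$. It equals $1$ when $x=o$ and when $y=o$, so it is
identically $1$.

Thus $P_m$ is a Hermitian form in the functions $1,\phi_1,\dots,\phi_r$, and
$P_m(\cdot,o)=1$ gives (\ref{form}). The matrix is non-zero because $P_m$ has zeros.
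A non-zero element of $L_m$ has at most $d$ zeros, so evaluation at $x_0,\dots,x_d$ is
injective on $L_m$. The last assertion now follows from Sylvester's law of inertia.
\end{proof}

We shall call $m$ {\it admissible} if it is balanced and (\ref{test}) has exactly one
positive eigenvalue. The number $n(m)$ of negative eigenvalues is then its
{\it dimension}. By the lemma the choice of points is immaterial, and admissibility means
that
\begin{equation}\label{fac}
P_m(x,y)=1-\la f(x),f(y)\ra
\end{equation}
for a map $f$ whose $n(m)$ coordinates are linearly independent elements of $L_m$
vanishing at $o$. This passage from one positive eigenvalue to a map into a ball is the
McCullough-Quiggin criterion \cite{Mc,Q}, in the form given by J.~Agler and
J.~McCarthy \cite{AM}.

\section{Characterization of the isometries}\label{s2}

A {\it system} for the weights $\lambda_1,\dots,\lambda_p$ is a covering together with
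admissible functions $m_1,\dots,m_p$ such that
\begin{equation}\label{sum}
\sum_{j=1}^p\lambda_j\,m_j(g)=1\qquad\text{for every }g\in S.
\end{equation}
The system is {\it reduced} if the group
\[
H=\{h\in G:\ m_j(gh)=m_j(g)\text{ for all }g\in S\text{ and all }j\}
\]
contains no non-trivial normal subgroup of $W$. An isomorphism of systems is a
biholomorphism that respects $\pi$, $o$ and each $m_j$.

We need to know that isometries are algebraic. Results of this kind are due to Mok
\cite{M12}, and to Huang and Yuan \cite{HY}. A short proof that is valid for all real
weights is given after the proof of Theorem~\ref{main}.

\begin{lemma}\label{alg}
The coordinates of an isometry are algebraic functions.
\end{lemma}

\begin{theorem}\label{main}
For every system there is a full isometry
\[
F:\D\to\B^{n(m_1)}\times\dots\times\B^{n(m_p)},
\]
unique up to a unitary in each factor, such that for $x$ and $y$ near $o$
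\begin{equation}\label{rep}
1-\la f_j(\pi(x)),f_j(\pi(y))\ra=P_{m_j}(x,y),\qquad 1\le j\le p.
\end{equation}
Conversely, every full isometry arises in this way from a reduced system, and this
system is unique up to isomorphism.
\end{theorem}

\begin{proof}
Write $D_j$ for $D_{m_j}$. Because $\pi$ is Galois, for $y\in X_0$ we have
\begin{equation}\label{fib}
\operatorname{div}\bigl(1-\pi(\cdot)\overline{\pi(y)}\bigr)
=\sum_{g\in S}[gy]-\sum_{g\in S}[go].
\end{equation}

(Sufficiency): Fix $y\in X_0$ and consider
\[
\sum_j\lambda_j\log|P_{m_j}(x,y)|-\log|1-\pi(x)\overline{\pi(y)}|
\]
as a function of $x$. By (\ref{def}), (\ref{sum}) and (\ref{fib}) its logarithmic
singularities cancel. So it is harmonic on $X$, hence constant, and it vanishes at $o$.
Write $P_{m_j}(x,y)=1-\la u_j(x),u_j(y)\ra$ as in (\ref{fac}). Passing from real parts to
principal logarithms, we get for $x,y$ near $o$
\begin{equation}\label{ser}
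\sum_{j=1}^p\sum_{k=1}^\infty\frac{\lambda_j}{k}\la u_j(x),u_j(y)\ra^k
=\sum_{k=1}^\infty\frac1k\,\pi(x)^k\overline{\pi(y)}^{\,k}.
\end{equation}

Every term on the left is a positive semi-definite kernel. So each coordinate of $u_j$
belongs to the reproducing kernel Hilbert space of the right side \cite{Ar}. It therefore
has the form $\sum c_k\pi^k$ with $\sum k|c_k|^2<\infty$. Thus $u_j=f_j\circ\pi$ near
$o$, where $f_j$ is holomorphic on all of $\D$, and (\ref{fe}) holds.

Let $U$ be the component containing $0$ of the set where $|f_j|<1$ for all $j$. By
analytic continuation, $\prod_j(1-|f_j(z)|^2)^{\lambda_j}=1-|z|^2$ on $U$. Each factor is
at most $1$, so each is at least $1-|z|^2$. Hence $U$ is closed in $\D$, and $U=\D$.

(Necessity): Let $F$ be a full isometry. Let $E$ be the field of germs at $0$ generated
over $\C$ by $z$ and the coordinates of $F$, and put $t=i(1-z)/(1+z)$. By
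Lemma~\ref{alg}, $E$ is a finite extension of $\R(t)$. Its normal closure over $\R(t)$ is
the function field of a compact Riemann surface $X$, on which $z$ becomes a Galois
branched covering $\pi$. The elements of the Galois group over $\R(t)$ that send $i$ to
$-i$ act on $X$ anticonformally and conjugate $t$, so they lie in $S$. Choose $o\in X$
above the place of $E$ given by the order of vanishing at $0$. Then $(X,\pi,o)$ is a
covering, and the germ of $f_j\circ\pi$ at $o$ extends to a meromorphic map $u_j$ on $X$.
Put
\[
Q_j(x,y)=1-\la u_j(x),u_j(y)\ra ,
\]
and let $m_j(g)$ be the order of vanishing of $Q_j$ along $\Gamma_g$. As $Q_j$ is
Hermitian, $m_j(g^{-1})=m_j(g)$.

Let $\Delta_j$ be the polar divisor of $u_j$, and let $B$ be the finite set of poles of
$\pi,u_1,\dots,u_p$. We claim that, for all but finitely many $y$, the function
$Q_j(\cdot,y)$ has polar divisor $\Delta_j$ and has no zero in $B$. At a pole of $u_j$
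with leading coefficient $v\neq0$, this holds because $\la v,u_j(y)\ra$ is not
identically zero, $F$ being full. At any other point $b$ of $B$ it holds because
$Q_j(b,o)=1$.

Let $Z_j(y)$ be the zero divisor of $Q_j(\cdot,y)$. For $y$ near $o$, equation
(\ref{fe}) gives
\[
\sum_j\lambda_j\,d\log Q_j(\cdot,y)=d\log\bigl(1-\pi(\cdot)\overline{\pi(y)}\bigr),
\]
first near $o$ and then on all of $X$. Comparing residues outside $B$, we get for generic
$y$ near $o$
\[
\sum_j\lambda_jZ_j(y)=\sum_{g\in S}[gy].
\]
The weights are positive, so nothing cancels on the left. Each $Z_j(y)$ is therefore
supported on the points $gy$, and so $Z_j(y)=D_j(y)$ for generic $y$ near $o$. This
proves (\ref{sum}). It also shows that $D_j(y)$ is linearly equivalent to the fixed
non-zero divisor $\Delta_j$, so $m_j$ is balanced.

For these $y$, the quotient $Q_j(\cdot,y)/P_{m_j}(\cdot,y)$ has divisor
$D_j(o)-\Delta_j$ and takes the value $1$ at $o$. So it does not depend on $y$, and
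letting $y$ tend to $o$ shows that it equals $1$. Hence (\ref{rep}) holds, and $m_j$ is
admissible of dimension $n_j$.

(Uniqueness): Take any system that gives $F$, and let $u_j$ be the meromorphic
continuation of $f_j\circ\pi$. By fullness, the divisor $D_j(y)$ and the vector $u_j(y)$
determine each other. As
\[
D_j(h^{-1}y)=\sum_g m_j(gh)[gy],
\]
the group $H$ consists of the $h\in G$ that fix every $u_j$. Now the function field of
$X$ is Galois over $\R(t)$ with group $W$, and we have just seen that $E$ is the fixed
field of $H$. So the system is reduced exactly when this function field is the normal
closure of $E$ over $\R(t)$. In particular the system constructed above is reduced.

Any two normal closures are isomorphic over $E$. Under such an isomorphism the two base
points lie over the same point of $X/H$, so after composing with an element of $H$ we
can make them correspond. The functions $m_j$ then correspond as well, by (\ref{rep}).
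\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
We may assume that $F$ is full. Put $\gamma(w)=(w,F(w))$ for $w$ in a small disk about
$0$, and let $Y$ be the Zariski closure of the range of $\gamma$. It is irreducible. On
$O\times O$, where $O=\D\times\prod\B^{n_j}$, define
\[
K(\xi,\eta)=\sum_{j=1}^p\lambda_j\log(1-\la\xi_j,\eta_j\ra)-\log(1-\xi_0\bar\eta_0).
\]
The first derivatives of $K$ are rational in $(\xi,\bar\eta)$, and $K$ vanishes when both
points lie on $\gamma$.

For fixed $w$, the rational function $\partial_{\bar w}K(\xi,\gamma(w))$ of $\xi$
vanishes on $\gamma$, hence on $Y\cap O$. As $K(\xi,0)=0$, we get $K(\xi,\gamma(w))=0$
for all $\xi\in Y\cap O$. Now let $\xi$ be a smooth point of $Y\cap O$, and let $v$ be
tangent to $Y$ at $\xi$. Then $\partial_vK(\xi,\eta)$ is rational in $\bar\eta$ and
vanishes for $\eta$ on $\gamma$, hence for all $\eta\in Y\cap O$. Differentiating in
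$\eta$ along $\bar v$ at $\eta=\xi$ gives
\[
\sum_{j=1}^p\lambda_j\|v_j\|^2=\|v_0\|^2 ,
\]
where lengths are measured with $\omega$. So $v_0=0$ forces $v=0$, and $Y$ is a curve.
\end{proof}

The source can now be any product of balls. For earlier results on such maps, see
\cite{CXY}.

\begin{cor}\label{prod}
Let $F$ be a germ of a holomorphic isometry from $\prod_i(\B^{d_i},\mu_i\omega)$ into
$\prod_j(\B^{n_j},\lambda_j\omega)$, with no constant component. Then each component
depends on only one factor of the source. If $d_i\ge2$, the components that depend on
the $i^{th}$ factor are totally geodesic, and their weights sum to $\mu_i$. If $d_i=1$,
they are given after normalization by Theorem~\ref{main}, with weights
$\lambda_j/\mu_i$.
\end{cor}

\begin{proof}
Assume $F(0)=0$, and let $\phi$ be a linear combination of the coordinates of $f_j$. The
analogue of (\ref{ser}) shows that both $\phi$ and $\phi^2$ lie in the Hilbert space
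with kernel $-\sum_i\mu_i\log(1-\la z^i,w^i\ra)$. Every function in this space has the
form $\sum_i\phi_i(z^i)$ with $\phi_i(0)=0$. If $\phi$ and $\phi^2$ both have this form,
then $\phi_i\phi_k=0$ for $i\ne k$, so $\phi$ depends on one factor only. A vector space
is not a finite union of proper subspaces, so one factor serves for every $\phi$. Now
restrict $F$ to each factor, and apply Theorem~\ref{main} or the theorem of Yuan and
Zhang quoted in the Introduction.
\end{proof}

\section{Finiteness}\label{s3}

For polydisks with equal weights, the degree of an isometry was bounded by Ng \cite{Ng}.
The next theorem applies to all targets, and its bound does not involve the weights.

\begin{theorem}\label{fin}
Fix $n_1,\dots,n_p$. There is a constant $C$ such that the reduced system of every full
isometry into $\prod\B^{n_j}$, for any weights, satisfies
\[
|W|\le C,\qquad \operatorname{genus}X\le C,\qquad m_j\le n_j .
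\]
So only finitely many topological types of $(X,W,m_1,\dots,m_p)$ occur. The weights for
which a full isometry exists form a finite union of relatively open polytopes with
rational vertices.
\end{theorem}

\begin{proof}
Let $u_j$ be as before. At a generic point of $X$, the Wronskian of $1$ and the
coordinates of $u_j$ is non-zero. At such a point no non-trivial combination of these
functions vanishes to order greater than $n_j$. Hence $m_j\le n_j$, and there are only
finitely many possibilities for the set
\[
A=\{(m_1(g),\dots,m_p(g)):g\in S\}.
\]
The reduced system was constructed from $F$ without reference to the weights. So by
Theorem~\ref{main}, the weights for which the given map $F$ is an isometry are exactly
the points of
\[
\Lambda_A=\{\lambda\in(0,\infty)^p:\ \lambda\cdot a=1\text{ for all }a\in A\}.
\]
This set is bounded because no $m_j$ is zero. The last assertion follows.

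In each non-empty $\Lambda_A$ choose a rational point $(k_1/k,\dots,k_p/k)$, and let $M$
be an upper bound for all the resulting integers $k+\sum k_j$. Let $V$ be the set of
$(\xi_0,\dots,\xi_p)\in\C\times\prod\C^{n_j}$ such that
\[
\prod_{j=1}^p\bigl(1-\la u_j(x),\xi_j\ra\bigr)^{k_j}=\bigl(1-\pi(x)\bar\xi_0\bigr)^k
\qquad\text{for all }x\in X_0 .
\]
Then $V$ is cut out by polynomials of degree at most $M$, and it contains the curve $Y$
from the proof of Lemma~\ref{alg}.

Fix $\xi_0$. For $\xi\in V$, the function $1-\la u_j(\cdot),\xi_j\ra$ lies in $L_{m_j}$,
equals $1$ at $o$, and has all its zeros in a fixed finite set. There are only finitely
many such functions, and each determines $\xi_j$. So $\dim V=1$, and $Y$ is a component
of $V$. B\'ezout's inequality now gives
\[
\deg Y\le M^{\,1+n_1+\dots+n_p}.
\]
This bounds the genus of the normalization $X/H$ of $Y$, and the degree $N$ of $\pi$ on
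$X/H$. By the Riemann-Hurwitz formula it also bounds the number of branch values of
$\pi$ on $X/H$. The normal closure satisfies $|W|\le(2N)!$, and it is branched only over
these values and their reflections in the unit circle. A second use of Riemann-Hurwitz
bounds the genus of $X$.
\end{proof}

\begin{cor}
Suppose that $\sum a_j\lambda_j=1$ has at most one solution in integers
$0\le a_j\le n_j$. Then every isometry of $\D$ into $\prod\B^{n_j}$ with these weights is
totally geodesic.
\end{cor}

\begin{proof}
We may assume that the isometry is full. By (\ref{sum}) and Theorem~\ref{fin}, each
$m_j$ is a constant $a_j\ge1$, so $P_j=(1-z\bar w)^{a_j}$. If $a_j\ge2$, the
coefficients of $1$ and of $(z\bar w)^2$ are both positive, which contradicts
admissibility. So $P_j=1-z\bar w$.
\end{proof}

\section{Isometries with two branch values}\label{s4}

In this section we realize $\D$ as the upper half-plane, with coordinate $t$, and $\B^2$
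as the Siegel domain $\{\operatorname{Im}\xi_1>|\xi_2|^2\}$. Roots of $t$ are principal.
For integers $0\le a<q$, define a map into $\D$ by
\begin{equation}\label{one}
t\mapsto e^{i\pi a/q}\,t^{1/q} ,
\end{equation}
and say that it {\it covers} the integers congruent to $a$ modulo $q$. These are the
components of Mok's examples. For integers $0\le a<b<q$ with $b-a>q/2$, define a map into
$\B^2$ by
\begin{equation}\label{two}
t\mapsto\Bigl(-ie^{i\pi(a+b)/q}\,t^{2/q},\ \sqrt{-\cos\tfrac{\pi(b-a)}{q}}\ t^{1/q}\Bigr),
\end{equation}
and say that it covers the integers congruent to $a$ or $b$ modulo $q$.

\begin{theorem}\label{twob}
Up to automorphisms, the full isometries whose reduced covering has at most two branch
values are exactly the maps with the following two properties. Every component has the
form (\ref{one}) or (\ref{two}); and for every integer, the weights of the components
that cover it sum to $1$.
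\end{theorem}

\begin{proof}
The set of branch values is invariant under reflection, and cannot be a single point.
Suppose it consisted of a point of $\D$ and its reflection. Then $\pi^{-1}(\D)$ would be
connected, so $u_j=f_j\circ\pi$ throughout it. This would give $H=G$, and the system
would not be reduced. So we can take the branch values, if there are any, to be $t=0$
and $t=\infty$.

Then $X$ is a sphere with a coordinate $x$ such that $x^N=t$ and $0<\arg o<\pi/N$. The
set $S$ consists of the involutions $g_k(x)=e^{-2\pi ik/N}\bar x$, for $k$ modulo $N$,
and every non-zero $m$ is balanced. Put
\[
Q(x,y)=\prod_{k=0}^{N-1}
\Bigl(\frac{e^{i\pi k/N}x-e^{-i\pi k/N}\bar y}{i}\Bigr)^{m(g_k)}
=\sum_{l=0}^d c_l\,x^l\bar y^{\,d-l}.
\]
This kernel is Hermitian, $Q(o,o)>0$, and
\[
P_m(x,y)=\frac{Q(x,y)\,Q(o,o)}{Q(x,o)\,Q(o,y)} .
\]
So $P_m$ and $Q$ have the same inertia.

The coefficient matrix of $Q$ is antidiagonal. Each non-zero $c_l$ with $l<d/2$
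contributes one positive and one negative eigenvalue, and $c_0\ne0$. Therefore $m$ is
admissible if and only if
\[
Q=\bar c_0\,x^d+c\,(x\bar y)^{d/2}+c_0\,\bar y^{\,d}\qquad\text{with }c\le0,
\]
where $c=0$ if $d$ is odd.

If $c=0$, the zeros of $Q$ in the variable $x/\bar y$ form a coset of the $d^{th}$ roots
of unity. So $k\mapsto m(g_k)$ is the indicator function of a residue class $a$ modulo
$q=N/d$. If $c<0$, the zeros form two cosets of the $(d/2)^{th}$ roots of unity. So
$k\mapsto m(g_k)$ is the sum of the indicators of two classes $a\le b$ modulo $q=2N/d$.
In these two cases $Q$ is a positive multiple of $\ell_a$ or of $\ell_a\ell_b$, where
\[
\ell_a=\frac{e^{i\pi a/q}x^{N/q}-e^{-i\pi a/q}\bar y^{\,N/q}}{i},\qquad 0\le a<q.
\]
The middle coefficient of $\ell_a\ell_b$ is $2\cos(\pi(b-a)/q)$, which is negative
exactly when $b-a>q/2$.

Finally, $\ell_a/2$ is the pull-back of $(\xi-\bar\eta)/2i$ by (\ref{one}), and
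$\ell_a\ell_b/2$ is the pull-back of $(\xi_1-\bar\eta_1)/2i-\xi_2\bar\eta_2$ by
(\ref{two}). The condition on the weights is (\ref{sum}). Both directions now follow
from Theorem~\ref{main}; for the converse, take $N$ to be a common multiple of the
moduli.
\end{proof}

For example, taking $q=4$ with the classes $\{0,3\}$, $\{1\}$ and $\{2\}$ shows that
\[
t\mapsto\Bigl(\bigl(e^{i\pi/4}t^{1/2},\,2^{-1/4}t^{1/4}\bigr),\
e^{i\pi/4}t^{1/4},\ i\,t^{1/4}\Bigr)
\]
is an isometry into $\B^2\times\D\times\D$ with all weights equal to $1$.

\section{An isometry with elliptic components}\label{s5}

When $L_m$ is three-dimensional, admissibility can be read off from a picture.

\begin{lemma}\label{area}
Let $m$ be balanced, with $\dim L_m=3$. Suppose that the set
\[
\Omega=\{x\in X_0:P_m(x,x)<0\}
\]
occupies more than half of $X$ with respect to some $W$-invariant area measure. Then $m$
is admissible of dimension $2$.
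\end{lemma}

\begin{proof}
Choose $g$ with $m(g)>0$. By the hypothesis on area, there is a point $y$ such that both
$y$ and $gy$ lie in $\Omega$. As $P_m(gy,y)=0$, the matrix of $P_m$ at these two points
is negative definite. So the $3$-by-$3$ matrix $1\oplus(-e_{ab})$ has two negative
eigenvalues, and its remaining eigenvalue is $1$.
\end{proof}

\begin{theorem}\label{ell}
There is an isometry $(f_1,f_2,f_3):\D\to\B^2\times\B^2\times\D$, with all weights equal
to $1$, such that the Zariski closures of $f_1(\D)$ and $f_2(\D)$ in the projective
plane are smooth cubic curves.
\end{theorem}

\begin{proof}
Give the plane $\{s\in\R^3:s_1+s_2+s_3=1\}$ its Euclidean conformal structure. The lines
$s_i=a$, for $a\in\Z$, cut it into equilateral triangles, which we call tiles. Let
$r_{i,a}$ be the reflection in the line $s_i=a$. The group generated by these
reflections acts simply transitively on the tiles, and its translations are generated by
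$(2,-1,-1)$ and $(-1,2,-1)$. It contains the lattice
\[
L=\{v\in3\Z^3:v_1+v_2+v_3=0\}
\]
as a normal subgroup.

Let $X$ be the quotient of the plane by $L$. This torus consists of $18$ tiles. Map the
tile $\{s_1,s_2,s_3>0\}$ conformally onto $\D$, sending $o=(\frac13,\frac13,\frac13)$ to
$0$, and extend the map by Schwarz reflection. We obtain a covering $(X,\pi,o)$ of degree
$9$. The set $S$ consists of the nine reflections $r_{i,a}$, with $a$ taken modulo $3$.
The fixed set of $r_{i,a}$ in $X$ is the circle $s_i\equiv a\pmod 3$.

For $a=(a_1,a_2,a_3)\in\Z^3$, let $m_a$ be the indicator function of
$\{r_{1,a_1},r_{2,a_2},r_{3,a_3}\}$. In a suitable complex coordinate, the linear parts
of these three reflections are $\zeta\mapsto e^{2\pi ik/3}\bar\zeta$ for $k=0,1,2$. They
sum to zero, so $m_a$ is balanced. By the Riemann-Roch theorem, $\dim L_{m_a}=3$. We use
the three triples
\[
(0,0,-1),\qquad(1,1,1),\qquad(-1,-1,0).
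\]
The corresponding sets partition $S$, so (\ref{sum}) holds with all weights $1$. It
remains to check admissibility.

The function $P_{m_a}(x,x)$ vanishes exactly on the three fixed circles. Near a point
that lies on only one of them, choose a coordinate in which the reflection is complex
conjugation. There $P_{m_a}(x,y)$ is $x-\bar y$ times a non-vanishing function, so
$P_{m_a}(x,x)$ changes sign across the circle.

Let $\sigma$ be the sum of the residues in $[0,3)$ of the three numbers $s_i-a_i$. Off
the circles, $\sigma$ is locally constant and congruent to $1-a_1-a_2-a_3$ modulo $3$.
It jumps by $3$ across each circle. Hence $P_{m_a}(x,x)>0$ exactly where
$\sigma(x)\equiv\sigma(o)\pmod 6$. Each level set of $\sigma$ is a copy of the
corresponding slice of the cube $(0,3)^3$. For $\sigma=1,2,7,8$ this slice is a triangle
made of $1,4,4,1$ tiles respectively.

For $a=(0,0,-1)$, the values of $\sigma$ are $2,5,8$, and $\sigma(o)=2$. For
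$a=(1,1,1)$, they are $1,4,7$, and $\sigma(o)=7$. In both cases $P_{m_a}(x,x)$ is
positive on $5$ tiles and negative on $13$. By Lemma~\ref{area}, these two functions are
admissible of dimension $2$.

For $a=(-1,-1,0)$, all three reflections fix the point $(-1,-1,3)$. They form a coset of
the group of rotations of order $3$ about that point. The quotient of $X$ by this group
is a sphere, and the divisors $D_{m_a}(y)$ are the fibres of the quotient map. So
$P_{m_a}$ has rank at most $2$. It takes both signs on the diagonal, so $m_a$ is
admissible of dimension $1$.

Theorem~\ref{main} now gives the isometry. For $j=1,2$, the coordinates of $u_j$
together with $1$ form a basis of a complete linear system of degree $3$ on the torus
$X$. They therefore embed $X$ as a smooth cubic.
\end{proof}

This cannot happen for the target $\D\times\B^n$. Indeed, let $(f_1,f_2)$ be a full
isometry into it. By (\ref{sum}), the divisor $D_1(y)$ determines $D_2(y)$. So $u_2$ is
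constant on the fibres of $u_1$, and is therefore a rational function of $u_1$. Thus the
range of $f_2$ lies in a rational curve, as does the range of any map into $\D$.

The property that every component has its range in a rational curve is preserved when a
disk component is composed with another isometry having this property. It is also
preserved by totally geodesic embeddings. So the isometry of Theorem~\ref{ell} is not a
composite of totally geodesic maps, isometries of $\D$ into polydisks, and isometries of
$\D$ into $\D\times\B^n$.

\end{document}
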